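\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\trel}{\tau_{\mathrm{rel}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of rapid mixing for bipartite graphs\\ with given degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mikl\'os, Erd\H{o}s and Soukup proved that the swap Markov chain mixes in
polynomial time on the realizations of a \emph{half-regular} bipartite degree
sequence. We give a short, self-contained proof, which works for every
bipartite degree sequence and yields the sharp relaxation time bound of Fu,
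Qin and Wang. We keep their reduction to matrices with three rows. The new
ingredient is a coupling which settles that case using one random ordering of
the columns.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{bipartite degree sequence} prescribes the degree of each vertex in two
disjoint classes, and a simple bipartite graph with these degrees is one of its
\emph{realizations}. The sequence is \emph{half-regular} if all vertices of one
class have the same degree. One realization can be found greedily, as has been
known since Ryser (1957, \cite{Ryser}). Statistical tests on networks, however,
call for a uniformly random one.

Kannan, Tetali and Vempala (1999, \cite{KTV}) studied the random walk which
repeatedly exchanges the endpoints of two edges. They conjectured that it is
always \emph{rapidly mixing}: on $n$ vertices, it comes within $\varepsilon$ of
the uniform distribution in time polynomial in $n$ and $\log(1/\varepsilon)$.
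They treated regular bipartite graphs, and Cooper, Dyer and Greenhill (2007,
\cite{CDG}) treated all regular graphs. By an intricate multicommodity flow,
Mikl\'os, Erd\H{o}s and Soukup (2010, \cite{MES}) obtained the result that
concerns us here.

\begin{theorem}[Mikl\'os, Erd\H{o}s and Soukup]\label{th:main}
The swap chain is rapidly mixing on half-regular bipartite degree sequences.
\end{theorem}

The flow method was later extended to all P-stable families (2022,
\cite{Unified}). Fu, Qin and Wang (2026, \cite{FQW}) then proved the whole
bipartite conjecture, without flows. We will prove Theorem~\ref{th:main} in
their stronger form.

\begin{theorem}[Fu, Qin and Wang]\label{th:gap}
For every realizable bipartite degree sequence with classes of sizes $k,l\ge2$,
the swap chain has relaxation time at most $\binom k2\binom l2$. Its mixing time
is $O\bigl(n^6+n^4\log(1/\varepsilon)\bigr)$, where $n=k+l$.
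\end{theorem}

Their proof compares swaps with the resampling of two whole rows of the
adjacency matrix, and applies a method of Caputo (2008, \cite{Caputo}) to reduce
the problem to three rows. These two steps are short, and we follow them in
Sections~\ref{sec:caputo} and~\ref{sec:general}.

The difficulty lies in the three-row inequality, Key Lemma~\ref{lm:key} below.
We know of two earlier proofs. Both separate the numbers of columns of each
pattern from the positions of those columns. For the numbers, both compute the
joint distribution, derive stochastic orderings from its log-concavity, and
build a quantile coupling. For the positions, \cite{FQW} uses harmonic analysis
on the Johnson scheme. The simpler proof of OpenAI (2026,
\cite[Sections~3--4]{OpenAI}), part of a paper on non-bipartite graphs, uses the
spectral decomposition of a Laplacian of column transpositions instead. It then
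joins the two estimates by conditional variance and finishes by duality.

Our contribution is the proof of this inequality in Section~\ref{sec:three},
which needs none of these tools. We couple the matrices themselves, so that a
difference of one swap becomes a difference of at most two swaps. No
distribution is computed and no function is decomposed; the verification
consists of looking at two sequences of $3\times3$ matrices. Our two kinds of
swaps reflect the distinction between positions and numbers just described.
Column transpositions are already used in \cite{OpenAI}, and both earlier proofs
bound the largest increment of an eigenfunction when they treat the numbers.
That device is the usual way to obtain a spectral gap from path coupling (see
Bubley and Dyer \cite{BD} and Chen \cite{Chen}).

\section{Basic definitions and preliminaries}\label{sec:def}

Fix a realizable bipartite degree sequence with classes of sizes $k$ and $l$. We
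identify its realizations with the $k\times l$ matrices of zeros and ones having
the prescribed row and column sums. Let $N\le 2^{kl}$ be their number. There is
nothing to prove if $N=1$, so we assume $N\ge2$, which forces $k,l\ge2$.

\begin{definition}
A \textbf{swap} replaces a $2\times2$ submatrix
$\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ by
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, or conversely.
\end{definition}

\begin{theorem}[Ryser]\label{th:ryser}
Any two realizations are joined by a sequence of swaps.
\end{theorem}

\begin{proof}
We recall the classical argument. Order the rows by non-increasing sum. Suppose
that the first column has $0$ in row $i$ and $1$ in row $j>i$. Then some other
column has $1$ in row $i$ and $0$ in row $j$, so a swap moves the $1$ of the
first column to row $i$. Repeating this, we bring the first column of both
realizations to the form $(1,\dots,1,0,\dots,0)^{\mathsf T}$. Delete this column
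and use induction on $l$.
\end{proof}

We work with real functions on the set of realizations, with inner product
$\ip fg=\sum_Xf(X)g(X)$. For symmetric operators, $A\succeq B$ means that $A-B$
is positive semidefinite. Note that $A^2\succeq A$ if and only if $A$ has no
eigenvalue in the open interval $(0,1)$.

\section{The Markov chain $(\G,P)$}\label{sec:chain}

Let $\G$ be the graph on the realizations in which $X\sim Y$ when $X$ and $Y$
differ by a swap. Its Laplacian is
\[
Lf(X)=\sum_{Y\sim X}\bigl(f(X)-f(Y)\bigr).
\]
A step of the \emph{swap chain} does nothing with probability $1/2$. Otherwise
it picks one of the $R=\binom k2\binom l2$ submatrices of size $2\times2$
uniformly, and swaps there if it can. The transition matrix is therefore
\[
P=I-\frac{L}{2R}.
\]
It is symmetric, lazy and, by Theorem~\ref{th:ryser}, irreducible. So its
eigenvalues satisfy $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_N\ge0$. The
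\emph{relaxation time} is $\trel=1/(1-\lambda_2)$.

The function $\mathbf 1_{\{X\}}-1/N$ has sum zero and norm at most $1$. Applying
$P^t$ to it and using the Cauchy--Schwarz inequality, we get
\[
\frac12\sum_Y\Bigl|P^t(X,Y)-\frac1N\Bigr|\le\sqrt N\,\lambda_2^t
\le 2^{kl/2}e^{-t/\trel}.
\]
The \emph{mixing time}, after which the left side is at most $\varepsilon$ for
every $X$, is thus at most $\lceil\trel(kl+\log(1/\varepsilon))\rceil$. Hence
Theorems~\ref{th:main} and~\ref{th:gap} both follow from $\trel\le R$, that is,
from
\begin{equation}\label{eq:goal}
\ip f{Lf}\ge2\ip ff\qquad\text{whenever }\sum_Xf(X)=0.
\end{equation}

\begin{remark}
The half-regular sequence with row sums $(1,1)$ and column sums
$(1,1,0,\dots,0)$ has $N=2$ and $\trel=R$; see \cite{FQW}. So the bound is sharp.
The example also shows that rapid mixing has to be measured against $n$, as in
the abstract and the proof of \cite{MES}, and not against $\log N$ alone.
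\end{remark}

\section{Caputo's method}\label{sec:caputo}

\begin{definition}
Let $T$ be a set of rows. Two realizations are in the same \textbf{$T$-class} if
they agree in all rows outside $T$.
\end{definition}

Keeping only the rows in $T$ identifies a $T$-class with the set of all
$|T|\times l$ zero-one matrices with certain row and column sums.

For a pair $e$ of rows, let $E_ef(X)$ be the average of $f$ over the $e$-class of
$X$. (Resampling within this class is known as the Curveball move
\cite{Verhelst,Strona}.) Both $E_e$ and $D_e=I-E_e$ are orthogonal projections.
Summing over pairs of rows, put
\[
H=\sum_eD_e,\qquad H_T=\sum_{e\subset T}D_e\quad\text{for each triple $T$ of rows.}
\]
The next lemma is Caputo's argument \cite{Caputo}, as applied in
\cite[Lemma~4.1]{FQW}. The idea of squaring a sum of projections also appears in
Knabe (1988, \cite{Knabe}).

\begin{lemma}\label{lm:square}
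Suppose that no $H_T$ has an eigenvalue in $(0,1)$. Then $\ip f{Hf}\ge\ip ff$ for
every $f$ with sum zero.
\end{lemma}

\begin{proof}
Resampling a pair of rows reads and changes only those two rows. So for disjoint
pairs $e,e'$ the projections $D_e$ and $D_{e'}$ commute, and $D_eD_{e'}\succeq0$.
Two distinct pairs that meet lie in exactly one triple. Since $D_e^2=D_e$,
\[
H^2-H=\sum_{e\ne e'}D_eD_{e'}
=\sum_{|T|=3}\bigl(H_T^2-H_T\bigr)+\sum_{e\cap e'=\emptyset}D_eD_{e'}\succeq0 .
\]
As $H\succeq0$, every nonzero eigenvalue of $H$ is therefore at least $1$. If
$Hf=0$, then $\sum_e\|D_ef\|^2=\ip f{Hf}=0$, so $f$ is constant on every
$e$-class. Then no swap changes $f$, and $f$ is constant by
Theorem~\ref{th:ryser}.
\end{proof}

\section{Spectral gap -- general considerations}\label{sec:general}

Next we compare $H$ with $L$. Comparisons of this kind are due to Carstens and
Kleer (2017, \cite{CK}), and the one we need is in \cite[Section~3]{FQW}. It
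follows from the known spectrum of the Bernoulli--Laplace model \cite{DS}, but a
direct proof is quick.

\begin{lemma}\label{lm:two}
$L\succeq2H$.
\end{lemma}

\begin{proof}
Write $L=\sum_eL_e$, where $L_e$ is the Laplacian of the swaps within the pair of
rows $e$. It suffices to prove $L_e\succeq2D_e$ on each $e$-class. There $D_e$
projects onto the complement of the constants, so we must show that a
nonconstant eigenfunction $f$ of $L_e$ has eigenvalue $\lambda\ge2$.

Let $C$ be the set of columns with exactly one $1$ in the rows of $e$. Recording
which of them have it in the upper row identifies the class with all subsets of
$C$ of a fixed size. A transposition $\sigma$ of $C$ either fixes such a subset or
performs a swap. Letting $\sigma$ act on functions, we get
$L_e=\sum_\sigma(I-\sigma)$. Each term is positive semidefinite. The sum commutes
with every $\sigma$, because conjugation permutes the transpositions.

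Since $f$ is not constant, $g=f-\sigma f$ is nonzero for some $\sigma$. Then
$L_eg=\lambda g$ and $\sigma g=-g$, whence
\[
\lambda\ip gg=\ip g{L_eg}\ge\ip g{(I-\sigma)g}=2\ip gg.\qedhere
\]
\end{proof}

By Lemmas~\ref{lm:square} and~\ref{lm:two}, inequality \eqref{eq:goal}, and with
it Theorems~\ref{th:main} and~\ref{th:gap}, will follow from the next statement.
It is equivalent to \cite[Theorem~5.1]{FQW}, and we prove it in the last section.

\begin{keylemma}\label{lm:key}
For every triple $T$ of rows, $H_T$ has no eigenvalue in $(0,1)$.
\end{keylemma}

\section{Spectral gap -- within three rows}\label{sec:three}

The operator $H_T$ acts on each $T$-class separately, so from now on we may assume
that $k=3$. Let $A_if(X)$ be the average of $f$ over the realizations having the
same $i$th row as $X$. Then
\[
H_T=3I-A_1-A_2-A_3 .
\]

\begin{definition}
A swap is \textbf{pure} if its two columns have the same sum, and \textbf{mixed}
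otherwise. For a function $f$, let $M_0$ be the maximum of $|f(X)-f(Y)|$ over the
pairs $X,Y$ that differ by a pure swap, and let $M_1$ be the same maximum for
mixed swaps. An empty maximum is $0$.
\end{definition}

\begin{lemma}\label{lm:couple}
If $X$ and $Y$ differ by a swap, then for every function $f$ and every row $i$,
\[
|A_if(X)-A_if(Y)|\le
\begin{cases}
M_0&\text{if the swap is pure,}\\
M_0+M_1&\text{if the swap is mixed.}
\end{cases}
\]
\end{lemma}

\begin{proof}[Proof of the Key Lemma]
Let $f\ne0$ satisfy $H_Tf=\lambda f$ with $\lambda<1$, so that
$(3-\lambda)f=A_1f+A_2f+A_3f$. If $X$ and $Y$ differ by a swap, they agree in some
row $i$, and for this row $A_if(X)=A_if(Y)$. Applying Lemma~\ref{lm:couple} to the
other two rows and maximizing over the swaps of each kind, we obtain
\[
(3-\lambda)M_0\le2M_0,\qquad(3-\lambda)M_1\le2(M_0+M_1).
\]
As $3-\lambda>2$, the first inequality gives $M_0=0$, and then the second gives
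$M_1=0$. So $f$ is constant by Theorem~\ref{th:ryser}, and $\lambda=0$.
\end{proof}

It remains to prove the two cases of Lemma~\ref{lm:couple}.

\subsection{The case that the swap is pure}

Let $\sigma$ exchange the two columns of the swap. They have the same sum, so
$\sigma$ permutes the realizations. They also agree in the row that the swap does
not touch, so $Y=\sigma X$. Consequently $A_if(X)-A_if(Y)$ is the average of
$f(X')-f(\sigma X')$ over the realizations $X'$ that share row $i$ with $X$.

Two zero-one columns of length three with equal sums either coincide or differ in
exactly two places. Thus $X'$ and $\sigma X'$ are equal or differ by a pure swap,
and $|f(X')-f(\sigma X')|\le M_0$. \qed

\subsection{The case that the swap is mixed}

We may assume that $i=1$, and that the swap touches row $1$, since otherwise the
difference is zero. Each column of a swap contains a $0$ and a $1$, so one of the
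two columns, $a$, has sum $1$ and the other, $b$, has sum $2$. Exchanging $X$ and
$Y$ if necessary, the first row reads $(1,0)$ at $(a,b)$ in $X$, and $(0,1)$ in
$Y$. Elsewhere the two first rows agree.

We describe the realizations $X'$ and $Y'$ that share their first row with $X$ and
$Y$, respectively. Let $C$ be the set of columns, other than $a$ and $b$, that
need exactly one $1$ below the first row. The columns outside $C\cup\{a,b\}$ are
forced, and are the same in $X'$ and $Y'$.
\begin{itemize}
\item In $X'$, columns $a$ and $b$ are forced to be $(1,0,0)^{\mathsf T}$ and
$(0,1,1)^{\mathsf T}$. So $X'$ is specified by the columns of $C$ whose remaining
$1$ goes to row $2$ rather than row $3$. They form an arbitrary $p$-subset of $C$,
where $p$ is determined by the sum of row $2$.
\item In $Y'$, columns $a$ and $b$ also need exactly one $1$ below the first row,
and row $2$ has lost its forced $1$ in column $b$. So $Y'$ is specified in the
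same way by an arbitrary $(p+1)$-subset of $C\cup\{a,b\}$.
\end{itemize}

\noindent\textbf{The coupling.}
\emph{Order $C\cup\{a,b\}$ uniformly at random. For $Y'$ take the first $p+1$
columns, and for $X'$ take the first $p$ columns that belong to $C$.}

\medskip
Each of the two subsets is uniformly distributed, so
\[
A_1f(X)-A_1f(Y)=\mathbb E\bigl[f(X')-f(Y')\bigr].
\]
There are three possibilities for the first $p+1$ columns.

\smallskip\noindent\textbf{Case 1:} \emph{they include exactly one of $a,b$.}
Then $X'$ and $Y'$ agree on $C$, and differ by one mixed swap in columns $a,b$.

\smallskip\noindent\textbf{Case 2:} \emph{they include both $a$ and $b$.}
Let $c$ be the $p$th member of $C$ in the ordering. Its remaining $1$ is in row $2$
of $X'$ and in row $3$ of $Y'$, and the two matrices agree outside columns $a,b,c$.
According as the first entry of column $c$ is $0$ or $1$, we pass from $X'$ on the
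left to $Y'$ on the right as follows, showing the columns in the order $a,b,c$:
\begin{gather*}
\begin{pmatrix}1&0&0\\0&1&1\\0&1&0\end{pmatrix}
\xrightarrow[\text{columns }a,c]{\text{pure}}
\begin{pmatrix}0&0&1\\1&1&0\\0&1&0\end{pmatrix}
\xrightarrow[\text{columns }b,c]{\text{mixed}}
\begin{pmatrix}0&1&0\\1&1&0\\0&0&1\end{pmatrix},\\[1ex]
\begin{pmatrix}1&0&1\\0&1&1\\0&1&0\end{pmatrix}
\xrightarrow[\text{columns }b,c]{\text{pure}}
\begin{pmatrix}1&1&0\\0&1&1\\0&0&1\end{pmatrix}
\xrightarrow[\text{columns }a,c]{\text{mixed}}
\begin{pmatrix}0&1&1\\1&1&0\\0&0&1\end{pmatrix}.
\end{gather*}

\noindent\textbf{Case 3:} \emph{they include neither $a$ nor $b$.}
Let $c$ be the $(p+1)$st member of $C$. We get the matrices of Case 2 with rows
$2$ and $3$ interchanged.

\smallskip
In every case, at most one pure swap and one mixed swap lead from $X'$ to $Y'$.
Hence $|f(X')-f(Y')|\le M_0+M_1$. This proves Lemma~\ref{lm:couple}, and so
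completes the proof of the Key Lemma and of Theorems~\ref{th:main}
and~\ref{th:gap}. \qed

\end{document}
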